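\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{exl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\title{Stabilization distance between 2-knots with the same exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}
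\subjclass[2020]{57K45, 57K40}
\keywords{2-knots, Gluck twist, stabilization distance, spin bordism}

\begin{document}

\begin{abstract}
The exterior of a 2-knot determines the knot up to a Gluck twist. We show that no fixed number of 1-handles removes this ambiguity: each nonnegative integer is the stabilization distance between two smooth 2-knots in the standard 4-sphere whose exteriors are diffeomorphic.

The lower bound applies to the 3-twist spin of any classical knot, and is read off from the homology of the 3-fold branched cover. In particular there are examples with hyperbolic fiber. The proof uses a spin bordism invariant of representations to the binary tetrahedral group.

Finally, the same bound holds in every closed, simply connected, spin 4-manifold, even when trivial handles may be added at no cost.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{2-knot} is a smoothly embedded, oriented 2-sphere in $S^4$. Any two 2-knots become isotopic once enough 1-handles have been attached to both~\cite{HK79}, and the same is true of homologous surfaces in other 4-manifolds~\cite{BS16}. The least number of handles that must be attached to each of $K$ and $K'$ is their \emph{stabilization distance} $d(K,K')$. Miyazaki~\cite{Miy86}, and later Miller and Powell~\cite{MP19}, showed that $d$ is unbounded by counting generators of the Alexander module. For bounds that use the whole knot group, see~\cite{JKRS21,Jab26}. All of these bounds depend only on the exteriors of the knots.

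The exterior comes close to determining a 2-knot. Gluck~\cite{Glu62} proved that, orientations aside, the only other knot that can share an exterior with $K$ is its \emph{Gluck twin} $K^*$, obtained by regluing a tubular neighborhood of $K$ with a twist. Cappell and Shaneson~\cite{CS76} and Gordon~\cite{Gor76} found knots that differ from their twins. Plotnick~\cite{Plo86} showed that this happens for every nontrivial fibered 2-knot whose monodromy has odd order. In these examples $d(K,K^*)\geq 1$, but we know of no earlier example in which the distance was shown to be larger.

This paper asks whether the exterior determines a 2-knot up to a bounded number of stabilizations. There are reasons to expect that it might. The Gluck twist has order two, and a single handle undoes it whenever a single handle unknots $K$ (Proposition~\ref{prop:onehandle}). Our first result shows that the answer is nevertheless no.

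\begin{theoremalph}\label{thm:A}
Every integer $m\geq 0$ is the stabilization distance between two 2-knots in $S^4$ whose exteriors are related by a diffeomorphism preserving orientations and meridians.
\end{theoremalph}

The knots in Theorem~\ref{thm:A} are a connected sum of copies of the 3-twist spun trefoil and the twin of that sum. We show that each extra summand raises the distance by at most one, so the real task is to show that the distance is unbounded. This is a special case of the next result. For a knot $J\subset S^3$ with 3-fold cyclic branched cover $\Sigma_3(J)$, let $s(J)$ be the number of summands isomorphic to $\Z_2$ in the primary decomposition of $H_1(\Sigma_3(J);\Z)$.

\begin{theoremalph}\label{thm:B}
Let $K$ be the 3-twist spin of a knot $J\subset S^3$. Then
\[d(K,K^*)\geq s(J)/4.\]
In particular, $d(K,K^*)$ is unbounded among fibered 2-knots whose closed fiber is a hyperbolic 3-manifold.
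\end{theoremalph}

A knot with hyperbolic fiber is not a connected sum of two knots with noncyclic groups, since its commutator subgroup is not a free product. So large distance is not merely an effect of taking connected sums.

To prove Theorem~\ref{thm:B} we use the one piece of data that separates $K$ from $K^*$: they induce different spin structures on their common exterior. A representation of the group of a surface to the binary tetrahedral group determines a cover of the 3-fold branched cover, with quaternion deck group. From this cover and the spin structure we extract a bordism invariant $\beta\in\Z_2$. For one of the knots $K$ and $K^*$, the invariant vanishes on all representations. For the other it is a quadratic form on $H^1(\Sigma_3(J);\Z_2)$ whose associated bilinear form has rank $s(J)$. A representation survives the addition of a 1-handle if it satisfies two linear equations, and then it keeps its value of $\beta$. So the representations that survive to a common stabilization form an isotropic subspace, whose codimension must be large.

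The argument uses little about the ambient manifold or the genus. A 2-knot can be placed in a small ball in any 4-manifold, and we obtain the following.

\begin{theoremalph}\label{thm:C}
Let $K$ be the 3-twist spin of $J$, and place $K$ and $K^*$ in a ball in a closed, simply connected, spin 4-manifold $W$. Let $F$ and $F'$ be obtained from $K$ and $K^*$ respectively by attaching 1-handles, in each case at most $g$ of them nontrivial. If the pairs $(W,F)$ and $(W,F')$ are diffeomorphic, with any orientations, then $g\geq s(J)/4$.
\end{theoremalph}

Thus neither $S^2\times S^2$ summands nor trivial handles reduce the lower bound. Since trivial handles do not change the group, we also obtain surfaces of any given genus in $S^4$ with isomorphic groups and arbitrarily large distance.

Several ingredients have precedents. Miller and Powell~\cite{MP19} bounded distances between slice discs by using linear algebra to find metabelian representations that extend over the trace of the stabilizations. We use that technique, together with their description of the trace. Iwakiri~\cite{Iwa06} used colorings and quandle cocycle invariants to bound numbers of 1-handles. The part played by a noncyclic 2-group in Section~\ref{sec:bordism} is familiar from Hendriks' work on rotations along 2-spheres~\cite{Hen77}, which is also the setting of~\cite{Plo86}. Large distances that the knot group cannot see have been found by Floer theory and gauge theory for surfaces with boundary~\cite{JZ18,Gut22} and for closed surfaces in other 4-manifolds~\cite{Auc23}. Those results do not concern 2-knots in $S^4$.

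For the sum $K_n$ of $n$ copies of the 3-twist spun trefoil we prove that $n/2\leq d(K_n,K_n^*)\leq n$. We do not know the exact value.

\begin{prob}
Is $d(K_n,K_n^*)=\lceil n/2\rceil$ for every $n$?
\end{prob}

\subsection*{Organization of the paper}
Section~\ref{sec:defs} recalls stabilizations, Gluck twins and twist spins. Section~\ref{sec:bordism} constructs the bordism invariant, and Section~\ref{sec:colorings} turns it into an invariant of surfaces with a representation. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:A} in Section~\ref{sec:exact}.

\subsection*{Conventions}
We work in the smooth category. Embedded surfaces are closed, connected and oriented. The exterior of a submanifold $F$ is denoted $X_F$. We write $\Z_2=\Z/2\Z$, and $\pi'$ for the commutator subgroup of a group $\pi$. Throughout, $W$ is a closed, simply connected, spin 4-manifold, and surfaces in $W$ are null-homologous, so that $H_1(X_F;\Z)\cong\Z$ is generated by a meridian.

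\section{Stabilizations and Gluck twins}\label{sec:defs}

\begin{defn}
A \emph{1-handle} for a surface $F\subset W$ is an embedded $h=D^2\times[-1,1]$ that meets $F$ exactly in its \emph{feet} $D^2\times\{\pm1\}$, and for which the orientation of $F$ extends over
\[F+h:=\big(F\ssm (D^2\times\{\pm1\})\big)\cup\big(\partial D^2\times[-1,1]\big).\]
We call $F+h$ a \emph{stabilization} of $F$, and $\partial D^2\times\{0\}$ the \emph{belt circle}. The handle is \emph{trivial} if it lies in a 4-ball that meets $F$ in an unknotted disc. For surfaces of the same genus, $d(F,F')$ is the least $g$ such that $F$ and $F'$ become isotopic after $g$ stabilizations of each.
\end{defn}

An orientation-preserving diffeomorphism of $S^4$ is isotopic to one supported in a small ball. So two surfaces in $S^4$ are isotopic as soon as they are related by a diffeomorphism of pairs that preserves both orientations.

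\begin{cons}[The trace of a stabilization]\label{cons:trace}
After rounding corners,
\[T:=\big(F\times[0,\tfrac12]\big)\cup\big(h\times\{\tfrac12\}\big)\cup\big((F+h)\times[\tfrac12,1]\big)\subset W\times[0,1]\]
is an oriented cobordism from $F$ to $F+h$. By~\cite[Construction~3.1]{MP19}, $X_T$ is obtained from $X_{F+h}\times[0,1]$ by attaching a 3-handle. It is also obtained from $X_F\times[0,1]$ by attaching a 2-handle, which equates two oriented meridians of $F$.

Fix a meridian $\mu\in\pi:=\pi_1(X_F)$. Every oriented meridian is conjugate to $\mu$ by an element of $\pi'$. It follows that
\begin{equation}\label{eq:group}
\pi_1(X_{F+h})\cong\pi_1(X_T)\cong\pi/\langle\!\langle[\mu,w]\rangle\!\rangle\quad\text{for some } w\in\pi'.
\end{equation}
If $h$ is trivial we may take $w=1$, since the complement of an unknotted disc in a 4-ball has cyclic fundamental group.
\end{cons}

Let $r_\theta$ be the rotation of $S^2$ through the angle $\theta\in S^1$ about the polar axis. Define a diffeomorphism of $S^2\times S^1$ by $\tau(p,\theta)=(r_\theta(p),\theta)$.

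\begin{defn}
Identify a tubular neighborhood of a 2-knot $K$ with $S^2\times D^2$, and set
\[S^4_K:=X_K\cup_\tau (S^2\times D^2).\]
The \emph{Gluck twin} $K^*$ of $K$ is the sphere $S^2\times\{0\}\subset S^4_K$.
\end{defn}

The pair $(S^4_K,K^*)$ does not depend on the choices made, and $\tau$ is isotopic to $\tau^{-1}$~\cite{Glu62}. By construction $K$ and $K^*$ have the same oriented exterior and the same meridians. When $S^4_K$ is diffeomorphic to $S^4$ we regard $K^*$ as a 2-knot.

\begin{exl}[3-twist spins]\label{exl:twist}
Let $K$ be the 3-twist spin of a knot $J$. Write $\Sigma=\Sigma_3(J)$, and let $\Sigma^\circ$ be the complement in $\Sigma$ of a small invariant open ball centered on the branch set. Zeeman~\cite{Zee65} proved that $X_K$ is the mapping torus of a generator of the deck group acting on $\Sigma^\circ$. A fixed point on $\partial\Sigma^\circ$ sweeps out a meridian $\mu$. Thus
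\[\pi_1(X_K)=\pi_1(\Sigma)\rtimes\langle\mu\rangle\quad\text{and}\quad \pi_1(X_K)'=\pi_1(\Sigma).\]
The 3-fold cyclic cover of $X_K$ is $\Sigma^\circ\times S^1$, and the circle factor represents $\mu^3$. By work of Gordon~\cite{Gor76} and Pao~\cite{Pao78}, $S^4_K$ is diffeomorphic to $S^4$.
\end{exl}

\section{A spin bordism invariant}\label{sec:bordism}

A circle $c$ with a normal framing in a spin manifold inherits a spin structure, and so has a class $[c]\in\Omega_1^{\spin}\cong\Z_2$. For a framed link we add the classes of the components. We use the following standard properties.
\begin{enumerate}
\item The class is unchanged by isotopy, and by multiplying the framing by a constant invertible matrix.
\item A full twist in the framing changes $[c]$.
\item Changing the spin structure by $e\in H^1(-;\Z_2)$ adds $e(c)$ to $[c]$.
\item The boundary of a compact, properly embedded, normally framed surface has class zero.
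\end{enumerate}

Let $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ act on the quaternions $\HH$ by left multiplication, and put $S:=Q\backslash S^3$. By a \emph{$Q$-cover} we mean a principal $Q$-bundle, which need not be connected. A map $f\colon Y\to S$ \emph{classifies} a $Q$-cover $\widehat Y\to Y$ if it lifts to an equivariant map $\widehat Y\to S^3$. Equivalently, $f$ comes from a unit section of the flat, oriented, rank four bundle $E:=\widehat Y\times_Q\HH$.

Suppose that $Y$ is a closed oriented 4-manifold. The Euler class of $E$ pulls back to zero on $\widehat Y$, and pullback is injective on $H^4(Y;\Z)$. So $E$ has a unit section, and a classifying map exists.

\begin{defn}
Let $Y$ be a closed spin 4-manifold with a $Q$-cover $\widehat Y$. Choose a classifying map $f\colon Y\to S$ and a regular value $z$. Frame the link $f^{-1}(z)$ by pulling back a basis of $T_zS$, and set
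\[\beta(Y,\widehat Y):=[f^{-1}(z)]\in\Z_2.\]
\end{defn}

\begin{prop}\label{prop:bordism}
The element $\beta(Y,\widehat Y)$ is independent of the choices, and defines a homomorphism $\Omega_4^{\spin}(BQ)\to\Z_2$. It vanishes if the cover is trivial.
\end{prop}

\begin{proof}
For fixed $f$, the framed bordism class of $f^{-1}(z)$ does not depend on $z$, as in the Pontryagin construction. Suppose that $Y$ is the boundary of a compact spin 5-manifold $V$ over which the $Q$-cover extends. We will show that $[f^{-1}(z)]=0$ for every classifying map $f$. This gives bordism invariance, and taking $V$ to be a product gives independence of $f$. Additivity is clear, and a trivial cover is classified by a constant map.

Extend the unit section of $E$ defined by $f$ to a section $\sigma$ over $V$ that is transverse to zero. Its zero set $Z$ is a closed 1-manifold in the interior of $V$. Near $Z$ the flat structure identifies $E$ with the pullback of $E|_Z$. By transversality, $\sigma$ then identifies a tubular neighborhood $N$ of $Z$ with a disc bundle of $E|_Z$, in such a way that $\sigma$ becomes the tautological section.

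Outside the interior of $N$, the section $\sigma/|\sigma|$ gives an extension $\Phi$ of $f$. Choose $z=Qu_0$ to be a regular value of $\Phi$ and of its restriction to the boundary. By property~(4),
\[[f^{-1}(z)]=[\Phi^{-1}(z)\cap\partial N].\]
It suffices to show that each component of $\partial N$ contributes zero.

Consider a component of $Z$ with holonomy $a\in Q$. The corresponding component of $\partial N$ is
\[M=(\R\times S^3)\big/\big((r+1,u)\sim(r,au)\big),\qquad\text{with }\Phi[r,u]=Qu.\]
The link $\Phi^{-1}(z)\cap M$ is the image of $\R\times Qu_0$. Its components correspond to the cosets $\langle a\rangle\backslash Q$. Since $Q$ is a noncyclic 2-group, the number of components is even.

We claim that all of these components have the same class. The group $S^3$ acts on both $M$ and $S$ by right multiplication, and $\Phi|_M$ is equivariant. As $S^3$ is connected, it preserves the spin structure of $M$. The subgroup $u_0^{-1}Qu_0$ fixes $z$ and permutes the components of the link transitively. Each of its elements acts linearly on $T_zS$, and so changes the framings only by a constant matrix. The claim follows from property~(1). An even number of equal classes sums to zero, which completes the proof.
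\end{proof}

Since $\beta$ takes values in $\Z_2$, it is unchanged when the orientation of $Y$ is reversed.

\section{Colorings and their cobordisms}\label{sec:colorings}

The unit quaternion $\omega:=(-1+\mathbf i+\mathbf j+\mathbf k)/2$ has order three, and conjugation by $\omega$ permutes $\mathbf i$, $\mathbf j$ and $\mathbf k$ cyclically. The group $G:=Q\rtimes\langle\omega\rangle$ is the binary tetrahedral group.

\begin{defn}
A \emph{coloring} of a surface $F\subset W$ is a homomorphism $\rho\colon\pi_1(X_F)\to G$ that sends the meridians to elements of order three.
\end{defn}

\begin{cons}[The invariant of a colored surface]\label{cons:cover}
A coloring $\rho$ determines a principal $G$-bundle over $W\ssm F$. Complete it to a branched cover $\widehat Y\to W$. The stabilizer of a point lying over $F$ has order three, so $Q$ acts freely on $\widehat Y$. The quotient $Y:=Q\backslash\widehat Y$ is the 3-fold cyclic cover of $W$ branched along $F$.

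Pull the unique spin structure of $W$ back to the complement of the branch set in $Y$. On a normal disc the covering is $z\mapsto z^3$, whose derivative turns twice as $z$ goes once around the origin. Since this number of turns is even, the spin structure extends across the branch set. The extension is unique because the branch set has codimension two. We define
\[\beta(F,\rho):=\beta(Y,\widehat Y)\in\Z_2.\]
\end{cons}

The construction does not use the orientation of $F$, and its outcome does not depend on the orientation of $W$. So any diffeomorphism of pairs carries colorings to colorings and preserves $\beta$.

\begin{prop}\label{prop:stab}
Let $F'$ be obtained from $F$ by attaching 1-handles, at most $g$ of them nontrivial.
\begin{enumerate}
\item For each coloring $\rho'$ of $F'$ there is a coloring $\rho$ of $F$ with $\beta(F,\rho)=\beta(F',\rho')$.
\item There are $w_1,\dots,w_g\in\pi_1(X_F)'$ with the following property. If $\rho$ is a coloring of $F$ with $\rho(w_i)=\pm1$ for all $i$, then $\beta(F,\rho)=\beta(F',\rho')$ for some coloring $\rho'$ of $F'$.
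\end{enumerate}
\end{prop}

\begin{proof}
Apply \eqref{eq:group} once for each handle, lifting each new element $w$ to $\pi_1(X_F)'$. We obtain a meridian-preserving surjection $p\colon\pi_1(X_F)\to\pi_1(X_{F'})$ whose kernel is normally generated by elements $[\mu,w_1],\dots,[\mu,w_g]$. If $\rho(w_i)=\pm1$ for all $i$, then $\rho$ kills these elements because $\pm1$ is central, and so $\rho$ factors through $p$. Both statements therefore follow once we show that
\[\beta(F,\rho'\circ p)=\beta(F',\rho')\]
for every coloring $\rho'$ of $F'$.

It is enough to treat one handle, with trace $T$. By \eqref{eq:group}, $\rho'$ extends over $\pi_1(X_T)$, and the extension restricts to $\rho'\circ p$ on $\pi_1(X_F)$. Construction~\ref{cons:cover} applies without change to $T\subset W\times[0,1]$. It produces a spin 5-manifold with a $Q$-cover, and this is a bordism between the manifolds associated with $(F,\rho'\circ p)$ and $(F',\rho')$. Now apply Proposition~\ref{prop:bordism}.
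\end{proof}

\begin{lem}\label{lem:local}
Place a 2-knot $K$ in a ball in $W$. Its colorings, and their invariants $\beta$, are the same in $W$ as in $S^4$.
\end{lem}

\begin{proof}
The exterior changes by connected sum with $W$, so its fundamental group is unchanged. The manifold $Y$ changes by connected sum with three copies of $W$, on each of which the $Q$-cover is trivial. A connected sum is bordant to the disjoint union, so the lemma follows from Proposition~\ref{prop:bordism}.
\end{proof}

\section{Lower bounds for 3-twist spins}\label{sec:lower}

In this section $K$ is the 3-twist spin of a knot $J$, and we use the notation of Example~\ref{exl:twist}. Write $X=X_K=X_{K^*}$ and $\pi=\pi_1(X)$. The knots $K$ and $K^*$ have the same colorings.

A coloring $\rho$ sends $\pi'=\pi_1(\Sigma)$ into $Q$, and so determines a $Q$-cover of $\Sigma$. This cover has a classifying map $\Sigma\to S$, because $\Sigma$ has dimension three and $S^3$ is 2-connected. Choose one such map $f_\rho$, and let $\deg(\rho)\in\Z_2$ be its degree modulo two. The next proposition shows in particular that this does not depend on the choice.

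\begin{prop}\label{prop:twins}
The knots $K$ and $K^*$ can be labeled $K_{\mathrm{even}}$ and $K_{\mathrm{odd}}$, in some order, so that
\[\beta(K_{\mathrm{even}},\rho)=0\quad\text{and}\quad\beta(K_{\mathrm{odd}},\rho)=\deg(\rho)\]
for every coloring $\rho$.
\end{prop}

\begin{proof}
First we compare the spin structures that $S^4$ and $S^4_K$ induce on $X$. Let $c\subset\partial X=S^2\times S^1$ be the product of the north pole with $S^1$, given the product framing. It bounds a framed disc in $S^2\times D^2$, so $[c]=0$ in $S^4$. The map $\tau$ preserves $c$ and adds a full twist to its framing, so $[c]=1$ in $S^4_K$. Hence the two spin structures differ by the nonzero class $e\in H^1(X;\Z_2)$.

Each of the branched covers of $K$ and $K^*$ is obtained from $\Sigma^\circ\times S^1$ by attaching $S^2\times D^2$. For $p\in\Sigma^\circ$, frame the circle $\{p\}\times S^1$ using a fixed basis of $T_p\Sigma$. By property~(1) of Section~\ref{sec:bordism}, its class does not depend on $p$ or on the basis. Call this class $\epsilon$ in the branched cover of $K$, and $\epsilon^*$ in that of $K^*$. The circle projects to $\mu^3$, so property~(3) gives
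\[\epsilon+\epsilon^*=e(\mu^3)=1.\]

Now let $\rho$ be a coloring. Since $\rho(\mu^3)=1$, the $Q$-cover of $\Sigma^\circ\times S^1$ is pulled back from $\Sigma^\circ$. Homotope $f_\rho$ to be constant on a neighborhood of the ball $\Sigma\ssm\Sigma^\circ$. In either branched cover, define a map to $S$ by $(p,\theta)\mapsto f_\rho(p)$ on $\Sigma^\circ\times S^1$, and by that constant value on $S^2\times D^2$. This map classifies the $Q$-cover, because the inclusion of $\Sigma^\circ\times S^1$ is surjective on fundamental groups.

The preimage of a generic point $z$ is $f_\rho^{-1}(z)\times S^1$, with framings of the kind just described. The number of its components is congruent to $\deg(\rho)$ modulo two. Therefore
\[\beta(K,\rho)=\epsilon\deg(\rho)\quad\text{and}\quad\beta(K^*,\rho)=\epsilon^*\deg(\rho).\]
Exactly one of $\epsilon$ and $\epsilon^*$ is zero, and neither depends on $\rho$.
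\end{proof}

Next we compute the degree. For a closed oriented 3-manifold $M$, define a bilinear form on $H^1(M;\Z_2)$ by
\[b_M(x,y):=\langle x^2\cup y,[M]\rangle=\langle\Sq^1x\cup y,[M]\rangle.\]
It is symmetric, since $x^2y+xy^2=\Sq^1(xy)$ and $\Sq^1$ vanishes on $H^2(M;\Z_2)$. By Poincar\'e duality its rank is the rank of $\Sq^1$ on $H^1(M;\Z_2)$. This is the number of $\Z_2$ summands in the primary decomposition of $H_1(M;\Z)$. In particular $b:=b_\Sigma$ has rank $s(J)$.

Let $t$ act on $H:=H^1(\Sigma;\Z_2)=\Hom(\pi',\Z_2)$ by $(tx)(w)=x(\mu w\mu^{-1})$. This is the action of a generator of the deck group, so $t^3=1$ and $t$ preserves $b$. By transfer, the invariant subspace of $H$ is isomorphic to $H^1(S^3;\Z_2)=0$. Hence
\begin{equation}\label{eq:t}
1+t+t^2=0\quad\text{on }H.
\end{equation}

\begin{lem}\label{lem:rho}
For each $x\in H$ there is a coloring $\rho_x$ with the following properties.
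\begin{enumerate}
\item If $w\in\pi'$ satisfies $x(w)=(tx)(w)=0$, then $\rho_x(w)=\pm1$.
\item We have $\deg(\rho_x)=b(x,tx)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose coordinates $(\xi_1,\xi_2)\colon Q/\{\pm1\}\to\Z_2^2$ in which conjugation by $\omega$ is the map $(u,v)\mapsto(v,u+v)$. By \eqref{eq:t}, the assignments
\[w\mapsto\big(x(w),(tx)(w)\big)\ \text{ for }w\in\pi',\qquad\mu\mapsto\omega\]
define a homomorphism $\pi\to\Z_2^2\rtimes\langle\omega\rangle=G/\{\pm1\}$. The obstruction to lifting it to $G$ lies in $H^2(\pi;\Z_2)$, which injects into $H^2(X;\Z_2)=0$. Choose a lift. After multiplying by the nontrivial homomorphism $\pi\to\{\pm1\}$ if necessary, it sends $\mu$ to $\omega$. This is $\rho_x$, and (1) holds by construction.

For (2), regard $\xi_1,\xi_2$ as a basis of $H^1(S;\Z_2)$. Since $H_1(S;\Z)\cong\Z_2^2$, the form $b_S$ is nonsingular. Conjugation by $\omega$ induces a diffeomorphism of $S$ that permutes the three nonzero classes cyclically. So the linear function $\xi\mapsto b_S(\xi,\xi)$ takes the same value on all three of them, and must be zero. Nonsingularity then forces $b_S(\xi_1,\xi_2)=1$. That is, $\xi_1^2\xi_2$ generates $H^3(S;\Z_2)$. The map $f_{\rho_x}$ pulls $\xi_1$ and $\xi_2$ back to $x$ and $tx$, so its degree modulo two is $b(x,tx)$.
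\end{proof}

\begin{lem}\label{lem:isotropic}
If $U\subset H$ is a subspace on which $q(x):=b(x,tx)$ vanishes, then $U$ has codimension at least $s(J)/2$.
\end{lem}

\begin{proof}
By symmetry, $t$-invariance and \eqref{eq:t},
\[q(x+y)+q(x)+q(y)=b(x,ty)+b(y,tx)=b\big(x,(t+t^{-1})y\big)=b(x,y).\]
So $b$ vanishes on $U\times U$. The quotient of $H$ by the radical of $b$ is a nonsingular space of dimension $s(J)$. The image of $U$ in it is isotropic, and hence has codimension at least $s(J)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The hypotheses are symmetric in $K$ and $K^*$, so we may assume that $F$ is obtained from $K_{\mathrm{odd}}$ and $F'$ from $K_{\mathrm{even}}$. By Lemma~\ref{lem:local}, Proposition~\ref{prop:twins} remains valid in $W$.

Proposition~\ref{prop:stab}(1) shows that $\beta$ vanishes on every coloring of $F'$. As $(W,F)$ and $(W,F')$ are diffeomorphic, $\beta$ also vanishes on every coloring of $F$.

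Let $w_1,\dots,w_g\in\pi'$ be the elements given by Proposition~\ref{prop:stab}(2) for the passage from $K_{\mathrm{odd}}$ to $F$. Set
\[U:=\{x\in H\mid x(w_i)=(tx)(w_i)=0\text{ for }i=1,\dots,g\}.\]
This is a subspace of codimension at most $2g$. If $x\in U$, then $\rho_x(w_i)=\pm1$ for all $i$. So there is a coloring $\rho'$ of $F$ with
\[q(x)=\deg(\rho_x)=\beta(K_{\mathrm{odd}},\rho_x)=\beta(F,\rho')=0.\]
Lemma~\ref{lem:isotropic} now gives $2g\geq s(J)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The inequality is the case $W=S^4$ of Theorem~\ref{thm:C}.

The 3-fold branched cover of the trefoil has first homology $\Z_2^2$, so the sum of $n$ trefoils has $s=2n$. Every Seifert matrix is realized by a hyperbolic knot~\cite{Fri09}, and the Seifert matrix determines the homology of the branched cover. So for each $n\geq1$ there is a hyperbolic knot $J$ with $s(J)=2n$. It is not the figure eight knot, for which $H_1(\Sigma_3;\Z)\cong(\Z/4\Z)^2$. By the orbifold theorem, the 3-fold cyclic branched cover of any other hyperbolic knot is hyperbolic; see~\cite[Chapter~1]{CHK00}. This cover is the closed fiber of the 3-twist spin of $J$.
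\end{proof}

\section{Twins at a prescribed distance}\label{sec:exact}

To pass from large distances to exact ones we need an upper bound. We begin with a familiar fact.

\begin{lem}\label{lem:sum}
For 2-knots $K$ and $L$ we have
\[\big(S^4_{K\#L},(K\#L)^*\big)\cong(S^4_K,K^*)\#(S^4_L,L^*).\]
\end{lem}

\begin{proof}
Let $P_\pm\subset S^2$ be polar caps, and let $\iota\colon P_+\to P_-$ be reflection in the equatorial plane. Form $K\#L$ by deleting $P_+\times D^2$ from the tubular neighborhood of $K$ and $P_-\times D^2$ from that of $L$, and gluing the boundaries by $\iota\times\Id$. What remains of the two neighborhoods is a tubular neighborhood of $K\#L$. Since $\iota$ commutes with the rotations $r_\theta$, the twist $\tau$ for this neighborhood restricts to the twists for $K$ and $L$, and $\iota\times\Id$ commutes with $\tau$. So we get the same pair if we first reglue both neighborhoods by $\tau$, and then delete the balls $P_\pm\times D^2$ and glue by $\iota\times\Id$.
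\end{proof}

Iwase~\cite{Iws88} observed that the Gluck twist on $K$ is a surgery on the torus $K+h$. The next proof keeps track of the core of that surgery. We also need a theorem of Montesinos~\cite{Mon83}: an orientation-preserving diffeomorphism of the unknotted torus extends to an orientation-preserving diffeomorphism of $S^4$ if and only if it preserves the Rokhlin quadratic form on $H_1(T^2;\Z_2)$.

\begin{prop}\label{prop:onehandle}
Suppose that $K+h$ is an unknotted torus for some 1-handle $h$. Then $S^4_K$ is diffeomorphic to $S^4$, and some stabilization of $K^*$ is an unknotted torus.
\end{prop}

\begin{proof}
Write $F=K+h$, and let $a\subset F$ be the belt circle. We first describe a stabilization of $K^*$ in terms of $F$ and $a$ alone. This step does not use that $F$ is unknotted.

Identify a tubular neighborhood of $K$ with $S^2\times D^2$, in such a way that the feet of $h$ are the polar caps and $h$ leaves them along a fixed radius of $D^2$. Adding a thickening of $h$ gives a compact neighborhood $N$ of $K\cup h$. The rotations $r_\theta$ extend to a circle action on $N$ that rotates the disc factor of $h$. This action preserves $K$, $h$ and $F$, and $a$ is an orbit.

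For $L\in\{K,F\}$, choose a map $\Theta_L\colon N\ssm L\to S^1$ that represents linking number with $L$. We can take $\Theta_L$ to be invariant. Indeed, average the closed 1-form $d\Theta_L$ over the action. The result takes a constant value on the generating vector field, and this value is zero because the action has fixed points in $N\ssm L$.

Since $K$ and $F$ differ by the boundary of $h$, the maps $\Theta_K$ and $\Theta_F$ are homotopic near $\partial N$. Their difference there lifts to an invariant real function. Using a cutoff function, we arrange that they agree near $\partial N$.

The formula $\Psi_L(z)=r_{\Theta_L(z)}(z)$ now defines a diffeomorphism of $N\ssm L$, and $\Psi_K=\Psi_F$ on $\partial N$. Let $V$ be obtained from $S^4$ by cutting out $N$ and gluing it back with this diffeomorphism of $\partial N$. The reglued copy of $N$ contains $K$, $h$ and $F=K+h$. As $\Psi_L$ is defined on all of $N\ssm L$, the pair $(V,L)$ is also obtained from $(S^4,L)$ by regluing an invariant tubular neighborhood of $L$ using $\Psi_L$.

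For $L=K$ this gluing map is isotopic to $\tau^{\pm1}$, so $(V,K)\cong(S^4_K,K^*)$. For $L=F$ it sends the meridian to the meridian plus or minus an orbit. The orbit is a push-off of $a$ that has linking number zero with $F$, and we orient $a$ so that the sign is positive. A filling of $X_F$ by $T^2\times D^2$ is determined, together with its oriented core, by the class in $H_1(\partial X_F;\Z)$ that bounds the disc. So the oriented pair $(V,F)$, which is a stabilization of $(S^4_K,K^*)$, depends only on $F\subset S^4$ and on $[a]\in H_1(F;\Z)$.

Now suppose that $F$ is unknotted. The class $[a]$ is primitive. The Rokhlin form vanishes on it, since $a$ bounds the disc $D^2\times\{0\}\subset h$, which has interior disjoint from $F$ and over which the normal direction to $a$ in $F$ extends. Any such class is the first member of a symplectic basis $(a,a')$ on which the form vanishes: if the form is nonzero on $a'$, replace $a'$ by $a+a'$. By Montesinos' theorem, any two such classes are therefore related by a diffeomorphism of $(S^4,F)$ that preserves both orientations.

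It follows that $(V,F)$ is the same pair as the one produced from the unknot with a trivial handle. The unknot is its own twin, because $\tau$ extends over $D^3\times S^1$. Moreover every stabilization of the unknot is an unknotted torus~\cite{HK79,Boy88}. Hence $V\cong S^4$ and $F$ is unknotted in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K$ be the 3-twist spun trefoil, and let $K_n$ be the connected sum of $n$ copies of $K$, with $K_0$ the unknot. Twist spinning commutes with connected sum, so $K_n$ is the 3-twist spin of a sum of $n$ trefoils. Its twin $K_n^*$ is a 2-knot in $S^4$ with the same oriented exterior and the same meridians. Set $d_n:=d(K_n,K_n^*)$. Then $d_0=0$, and Theorem~\ref{thm:B} gives
\[d_n\geq n/2.\]

Satoh~\cite{Sat04} showed that a twist spin of a 2-bridge knot can be unknotted by one 1-handle. By Proposition~\ref{prop:onehandle}, both $K$ and $K^*$ therefore stabilize once to the unknotted torus $T^2$. We have $K_{n+1}=K_n\#K$, and $K_{n+1}^*=K_n^*\#K^*$ by Lemma~\ref{lem:sum}. So these two knots stabilize once to $K_n\#T^2$ and $K_n^*\#T^2$ respectively. If $F$ is a common stabilization of $K_n$ and $K_n^*$ of genus $d_n$, then a further $d_n$ handles turn both of these surfaces into $F\#T^2$. Thus
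\[d_{n+1}\leq d_n+1.\]

Given $m\geq1$, let $n$ be the least integer with $d_n\geq m$. Then $m\leq d_n\leq d_{n-1}+1\leq m$. So $K_n$ and $K_n^*$ are at distance exactly $m$.
\end{proof}

\end{document}
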